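\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\wri}{\mathsf{write}}
\newcommand{\test}{\mathsf{test}}

\title[Transcendental degree growth in the plane Cremona group]{Transcendental growth of degrees for a finitely generated subgroup of the plane Cremona group}
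\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exponential growth rate of the maximal degree on word balls in a finitely generated group of birational transformations of the plane. We show that this rate can be transcendental, over $\Q$ and over every other field that is not algebraic over a finite field. This provides the example asked for by Lonjou--Przytycki--Urech in connection with a question of Cantat. We also show that no algorithm decides whether the rate equals the degree of the generators. Both results come from a family of quadratic maps whose compositions have degrees computed by a stack machine.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field and let $\Cr_2(\kk)$ be the group of birational transformations of $\PP^2_\kk$. An element $f$ of this group is given by three homogeneous polynomials without common factor, whose common degree is written $\deg f$. For a finite set $T\subset\Cr_2(\kk)$, let $D_T(n)$ be the largest degree of a product of at most $n$ elements of $T\cup T^{-1}$. This sequence is submultiplicative, so that
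\[
\lambda(T):=\lim_{n\to\infty}D_T(n)^{1/n}=\inf_{n\geq 1}D_T(n)^{1/n}
\]
is well defined. We call $\lambda(T)$ the \emph{joint dynamical degree} of $T$.

When $T=\{f\}$, this is the usual dynamical degree $\lambda(f)$. Diller--Favre \cite{DF} proved that $\lambda(f)$ is an algebraic integer: it is $1$, a Pisot number, or a Salem number (see \cite{BC} for arbitrary fields). Cantat asked which real numbers occur as $\lambda(T)$. The question is recorded by Lonjou--Przytycki--Urech \cite[\S1.1]{LPU}, who determine the coarse growth types of $D_T(n)$ and raise in particular the problem of finding a set $T$ with $\lambda(T)$ transcendental. Our main result solves this problem.

\begin{letthm}\label{thm:A}
Let $\kk$ be a field that is not algebraic over a finite field. Then there is a finite set $T\subset\Cr_2(\kk)$ such that $\lambda(T)$ is transcendental. More precisely, there are explicit positive integers $K$ and $L$ such that $\lambda(T)=\lim_{k\to\infty}Y_k^{1/11^k}$, where
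\[
Y_0=2^{3K+L}-2^{2K+L},\qquad Y_{k+1}=Y_k^{11}-2^LY_k^2,
\]
and one has $\lambda(T)^n\leq D_T(n)\leq 4\lambda(T)^n$ for all $n\geq0$.
\end{letthm}

The group $\Cr_2(\kk)$ acts isometrically on an infinite dimensional hyperbolic space \cite{Can}. By a theorem of Oreg\'on-Reyes \cite{OR} (see also \cite{BF}), $\lambda(T)$ is therefore the supremum of the algebraic numbers $\lambda(g)^{1/n}$, where $n\geq 1$ and $g$ is a product of $n$ elements of $T\cup T^{-1}$. For the set $T$ of Theorem~\ref{thm:A}, this supremum is not attained. Moreover, the integers $D_T(n)$ satisfy no linear recursion with constant coefficients, since their generating series has a transcendental radius of convergence.

The same method shows that the exact value of $\lambda(T)$ cannot be found algorithmically.

\begin{letthm}\label{thm:B}
There is no algorithm which, given a finite set $T\subset\Cr_2(\Q)$ whose elements all have the same degree $d$, decides whether $\lambda(T)=d$.
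\end{letthm}

We do not describe the whole set of values of $\lambda(T)$. We also do not know whether Theorem~\ref{thm:A} holds over finite fields, as our construction uses a nontrivial valuation on the field of definition.

The closest earlier results concern a single map. Bell--Diller--Jonsson \cite{BDJ} found a non-invertible rational map of $\PP^2$ with transcendental dynamical degree, and Bell--Diller--Jonsson--Krieger \cite{BDJK} found birational examples in dimension at least three. By \cite{DF}, no single birational map of the plane can behave in this way. The number $\lambda(T)$ is also an analogue of the joint spectral radius of a finite set of matrices. That radius need not be attained by a product \cite{BM}, and comparing it with $1$ is undecidable \cite{BT}. A recent construction, due to Li, of binary matrices with transcendental joint spectral radius is reported in \cite[\S5]{Surv}. These results do not imply ours, since Cremona transformations act by very particular isometries of a Lorentzian lattice.

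To prove Theorems~\ref{thm:A} and~\ref{thm:B}, we compose quadratic maps that preserve a line. Controlling base points by means of an invariant curve is a familiar device, see \cite{McM} and \cite{Dil}. We arrange that all cancellations take place on the line, so that the degree of every composition obeys an explicit linear recursion. We then choose generators for which cancellations occur at every scale, and for which the cheapest way to incur them is to follow an aperiodic, self-similar word. Enforcing a hierarchy one level at a time is an idea from the theory of aperiodic tilings and machines, see \cite{Rob}, \cite{DRS}, and \cite{BCN}. The additional difficulty here is quantitative: a word may break the rules, and we must show that it always loses more than it gains by doing so. Once $\lambda(T)$ has been computed, its transcendence is a case of a theorem of Becker--Bergweiler \cite{BB} on values of B\"ottcher functions.

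The degree formula is proved in \S1, and the set $T$ is defined in \S2. In \S3 we compute the degrees of the self-similar words, and in \S4 we show that no word does substantially better. Theorem~\ref{thm:B}, which needs only \S1, is proved in \S5, and Theorem~\ref{thm:A} is proved in \S6. We end with some small examples in \S7.

\section{Quadratic maps and stacks}

This section sets up a dictionary between compositions of quadratic maps and runs of a simple machine. Degrees do not change under field extension, so we may assume that $\kk=\Q$ and $\varpi=2$, or that $\kk=\mathbb{F}_p(\varpi)$ with $\varpi$ an indeterminate. Let $\nu$ be the $\varpi$-adic valuation of $\kk$. By a \emph{unit} we mean an element of valuation $0$. The group of units contains free abelian groups of every finite rank, generated by odd primes or by monic irreducible polynomials other than $\varpi$.

\subsection{The degree formula}
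Use affine coordinates $z=(z_1,z_2)$, and put $\ell_x(z)=z_1-xz_2$ for $x\in\kk$ and $\ell_\infty(z)=z_2$. Let $\Sigma=\{x\in\kk:\nu(x)>0\}\cup\{\infty\}$, a set which contains $0$, and let $b=(1,1)$. For distinct $p,q\in\Sigma$ and a unit $g$, define
\[
\phi_{p,q}(z)=b+\frac{1}{\varpi}\,\frac{\ell_p(z)}{\ell_q(z)}\,z,\qquad m_g(z)=(gz_1,z_2).
\]
These maps are birational, and
\begin{equation}\label{eq:inverse}
\phi_{p,q}^{-1}(z)=\varpi\,\frac{\ell_q(z-b)}{\ell_p(z-b)}\,(z-b).
\end{equation}

To a finite sequence of such maps we attach the following computation. Its state consists of an integer $D$, initially $1$, and of a stack of integers at each point $x\in\kk\cup\{\infty\}$, initially empty.
\begin{enumerate}
\item[1.] When $m_g$ is applied, the stack at $x$ is carried to $gx$ for every $x$, and $D$ is unchanged.
\item[2.] When $\phi_{p,q}$ is applied, the top entry $\delta$ of the stack at $p$ is removed, with $\delta=0$ if that stack is empty. Then $D$ is deposited on top of the stack at $q$, and $D$ is replaced by $2D-\delta$.
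\end{enumerate}

\begin{prop}\label{prop:degree}
The final value of $D$ is the degree of the composition $F$ of the sequence.
\end{prop}

\begin{proof}
Let $\Omega=\{z\in\kk^2:\nu(z_1)>0,\ \nu(z_2)>0\}$. If $z\in\Omega$, then both coordinates of $z-b$ are units, and so is $\ell_x(z-b)$ for every $x\in\Sigma$. By \eqref{eq:inverse}, $\phi_{p,q}^{-1}$ is regular at $z$ and sends it into $\Omega$. The same holds for $m_g^{-1}$. Hence $F^{-1}$ is regular at the origin, and so $F$ contracts no curve to the origin.

Write $z_i=X_i/X_0$ and $F=(A/C,B/C)$, where $A,B,C$ are homogeneous of degree $\deg F$ and have no common factor. A common factor of $A$ and $B$ would define a curve contracted to the origin. Thus $\gcd(A,B)=1$, and the polynomials $H_x:=\ell_x(A,B)$ are pairwise coprime.

We prove by induction on the length of the sequence that $D=\deg F$, and that each stack entry is the degree of a homogeneous polynomial, in such a way that (i)--(iii) below hold up to nonzero constant factors. Here $Q_{x,1},\dots,Q_{x,h}$ are the polynomials of the stack at $x$ from bottom to top, $Q_{x,0}=1$, and $Q_x=Q_{x,h}$; in particular $Q_x=1$ if the stack is empty.
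\begin{enumerate}
\item[(i)] $C=X_0\prod_{x,i}Q_{x,i}$.
\item[(ii)] $\gcd(H_x,C)=Q_x$ for every $x$.
\item[(iii)] $\gcd(Q_{x,i},\,X_0Q_{x,1}\cdots Q_{x,i-1})=Q_{x,i-1}$ for every $x$ and $1\leq i\leq h$.
\end{enumerate}
By (ii) and (iii), each $Q_{x,i}$ divides $H_x$, and so is coprime to $H_y$ for $y\neq x$.

The claim is clear for the identity. It is preserved by $m_g$, because the new $H_{gx}$ is a constant multiple of the old $H_x$. Now compose $F$ with $\phi_{p,q}$. Put $R=H_p/Q_p$ and
\[
C'=H_q\cdot C/Q_p,\qquad (A',B')=C'b+\varpi^{-1}R\cdot(A,B).
\]
Then $\phi_{p,q}\circ F=(A'/C',B'/C')$. The polynomial $R$ is coprime to $H_q$, and it is coprime to $C/Q_p$ by (ii). Hence it is coprime to $C'$, and $\gcd(A',B',C')=\gcd(RA,RB,C')=1$. The new degree is therefore $2D-\deg Q_p$, as required.

Remove $Q_p$ from the stack at $p$, if that stack is nonempty, and put $H_q$ on top of the stack at $q$. Then (i) holds for $C'$. Property (iii) holds for the new entry, because by (i) and (ii) the relevant gcd equals $\gcd(H_q,C)=Q_q$. For (ii), note that $\ell_x(A',B')\equiv\varpi^{-1}RH_x$ modulo $C'$, so that $\gcd(\ell_x(A',B'),C')=\gcd(H_x,C')$. If $x=q$, this is $H_q$. If $x\neq p,q$, it is $\gcd(H_x,C)=Q_x$. If $x=p$, it is
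\[
\gcd(RQ_p,\,C/Q_p)=\gcd(Q_p,\,C/Q_p),
\]
which by (i) and (iii) is the new top of the stack at $p$, or $1$ if that stack is now empty.
\end{proof}

\subsection{Programs}\label{ss:programs}
Fix a free abelian group $\Gamma$ of finite rank and a finite set $\cA$. Choose an injective homomorphism $\chi$ from $\Gamma$ to the group of units, and distinct integers $r_a\geq3$ for $a\in\cA$. Put $x(a,v)=\varpi^{r_a}\chi(v)$. The \emph{instructions} are the following maps, where $a\in\cA$, $v\in\Gamma$, and $y\in\{0,\infty\}$:
\begin{align*}
\mv(v)&=m_{\chi(-v)}, & \push_y&=\phi_{\varpi,\,y}, & \wri(a,v)&=\phi_{\varpi,\,x(a,v)},\\
\idle&=\phi_{\varpi,\,\varpi^2}, & \pop_y&=\phi_{y,\,\varpi^2}, & \test(a,v)&=\phi_{x(a,v),\,\varpi^2}.
\end{align*}
A \emph{program} is a finite sequence $w$ of instructions, applied from left to right, and $\deg w$ is the degree of the resulting map. Instructions other than moves are called \emph{steps}, and $|w|$ is the number of steps of $w$.

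Moves preserve valuations. Hence the stack at $\varpi$ is always empty, and entries deposited at $\varpi^2$ are never removed; we ignore both. The stacks at $0$ and $\infty$ stay in place. To keep track of the others, define the \emph{position of the head} to be the sum $u_0\in\Gamma$ of the moves made so far, and give the name $(a,u)$ to the stack currently at $x(a,u-u_0)$. Moves do not change these names. Thus $\wri(a,v)$ deposits an entry on the stack $(a,u_0+v)$, and $\test(a,v)$ removes the top entry of that stack if there is one.

A step that removes an entry is called a \emph{hit}. Let $D_j$ be the degree after $j$ steps. Proposition~\ref{prop:degree} gives $D_0=1$ and
\begin{equation}\label{eq:rec}
D_j=\begin{cases}2D_{j-1}-D_{i-1}&\text{if step $j$ removes the entry deposited at step $i$,}\\ 2D_{j-1}&\text{if step $j$ is not a hit.}\end{cases}
\end{equation}
The \emph{cost} of step $j$ is $\log(2D_{j-1}/D_j)\geq0$, and the cost of a set of steps is the sum of their costs. Thus $\deg w=2^{|w|}e^{-\cost(w)}$. Since $D_{j-1}\leq2^{j-i}D_{i-1}$, the hit in \eqref{eq:rec} has cost
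\begin{equation}\label{eq:hit}
-\log\Bigl(1-\frac{D_{i-1}}{2D_{j-1}}\Bigr)\geq 2^{-(j-i+1)}.
\end{equation}

\subsection{Words containing inverses}
The definition of $D_T(n)$ allows inverses of the generators. The next lemma will let us disregard them.

\begin{lem}\label{lem:inverses}
Let $T$ be a finite set of maps given by programs of the form $\idle\ w\ \idle$, and let $\lambda\geq1$. Suppose that for all $n\geq 1$, every product of $n$ elements of $T$ has degree at most $4\lambda^n$. Then $D_T(n)\leq4\lambda^n$ for all $n$.
\end{lem}

\begin{proof}
Write $\iota$ for the map $\idle$. A product of $n\geq1$ elements of $T$ has the form $\iota\circ g\circ\iota$, where $g$ is given by a program. By \eqref{eq:rec}, an idle step at the start or at the end of a program exactly doubles its degree. Hence $\deg g\leq\lambda^n$.

Split an arbitrary word of length $n$ in $T\cup T^{-1}$ into maximal runs of letters with the same exponent, of lengths $n_1,\dots,n_r$. At each change of exponent, $\iota$ cancels against $\iota^{-1}$. The word therefore equals $\iota^{\pm1}\circ g_r^{\pm1}\circ\cdots\circ g_1^{\pm1}\circ\iota^{\pm1}$ with $\deg g_i\leq\lambda^{n_i}$. A plane Cremona transformation has the same degree as its inverse, so this map has degree at most $4\lambda^n$.
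\end{proof}

\section{The generating set}

We now define the set $T$ of Theorem~\ref{thm:A}. Its long words will be analyzed in terms of blocks, a block of level $k+1$ being made of eleven blocks of level $k$. Each block carries a label that claims a place for it in a block of the next level. Adjacent blocks with incompatible labels will cause a hit.

\subsection{Labels}
Let $J=\{1,\dots,10\}$, and let $\Lambda$ be the free abelian group with basis $e_s$, $g_{st}$, $g'_{st}$ for $s,t\in J$. Let $\Delta$ be the set of basis vectors and their negatives. A \emph{shape} is a triple $\sigma=(s,d,t)\in J\times\Delta\times J$. To it we attach the sequence $d_1(\sigma),\dots,d_{11}(\sigma)$ of elements of $\Delta$ given by
\begin{equation}\label{eq:path}
e_s,\quad g_{st},\quad g'_{st},\quad -e_s,\quad d,\quad d,\quad d,\quad e_t,\quad -g_{st},\quad -g'_{st},\quad -e_t.
\end{equation}
Its sum is $3d$. A \emph{label} is a pair $\alpha=(\sigma,i)$, where $\sigma$ is a shape and $1\leq i\leq11$. We call $i$ the \emph{index} of $\alpha$ and put $d(\alpha)=d_i(\sigma)$. Let $\cA$ be the set of labels.

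Fix an injection $h$ from $\Delta$ to the positive integers. A \emph{type} is an element of $\{0\}\cup\pm h(\Delta)$.

\begin{defi}\label{def:legal}
Let $\alpha=(\sigma,i)$ and $\alpha'$ be labels, with $\sigma=(s,d,t)$, and let $\tau$ be a type. The triple $(\alpha,\tau,\alpha')$ is \emph{legal} in the following two cases, and \emph{illegal} otherwise.
\begin{enumerate}
\item[1.] One has $i\leq10$ and $\alpha'=(\sigma,i+1)$, and $\tau$ equals $h(d)$ if $i=1$, equals $0$ if $2\leq i\leq9$, and equals $-h(d)$ if $i=10$.
\item[2.] One has $i=11$ and $\alpha'=(\sigma',1)$, where the first component of $\sigma'$ is $t$. The type $\tau$ is arbitrary.
\end{enumerate}
\end{defi}

There are $462000$ labels and $841$ types. Put
\[
K=8|\cA|,\qquad L=841|\cA|,\qquad U=K+L,\qquad N=2K+U=3K+L.
\]

\subsection{Brackets, joints, and letters}
We use the programs of \S\ref{ss:programs} with this set $\cA$ and with $\Gamma=\Lambda\times\Z$. The two components of the position of the head are called its \emph{site} and its \emph{height}.

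Fix a bijection $\rho\colon\cA\to\{1,\dots,|\cA|\}$. The \emph{opening bracket} $\langle_\alpha$ is the program of $K$ steps which has $\push_0$ at step $4\rho(\alpha)$, $\push_\infty$ at step $K+1-4\rho(\alpha)$, and $\idle$ elsewhere. The \emph{closing bracket} $\rangle_\alpha$ is obtained from it by replacing each $\push_y$ by $\pop_y$. Every bracket begins and ends with $\idle$.

A \emph{joint} is one of the following programs, each of which has $U$ steps. In each case $\beta$ is a label.
\begin{enumerate}
\item[1.] The \emph{neutral joint} $I$ consists of $U$ idle steps.
\item[2.] The \emph{opening joint} $O_\beta$ begins with one step for each of the $L$ pairs $(\alpha,\tau)$ of a label and a type, in some fixed order. This step is $\test(\alpha,(0,-\tau))$ if $(\alpha,\tau,\beta)$ is illegal, and $\idle$ otherwise. The joint ends with $\mv(0,h(d(\beta)))$ followed by $\langle_\beta$.
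\item[3.] The \emph{closing joint} $C_\beta$ consists of $\rangle_\beta$, then $\mv(0,-h(d(\beta)))$, then $\wri(\beta,0)$, then $L-1$ idle steps.
\end{enumerate}
A joint does not change the site. The amount by which it changes the height is called its type.

\begin{defi}
A \emph{letter} is a program of the form
\[
\rangle_\alpha\ \ \mv(d(\alpha),0)\ \ X\ \ \langle_{\alpha'},
\]
where $X$ is a joint of type $\tau$ and $(\alpha,\tau,\alpha')$ is legal. We let $T\subset\Cr_2(\kk)$ be the finite set of maps given by the letters.
\end{defi}

Every letter has $N$ steps, and begins and ends with $\idle$.

\subsection{Blocks}
A \emph{block of level $0$} is a program $\langle_\beta\ \rangle_{\beta'}\ \mv(d(\beta'),0)$. A \emph{block of level $k+1$} and shape $\sigma=(s,d,t)$ is a program
\begin{equation}\label{eq:block}
B_1\ O_\beta\ B_2\ I\ B_3\ I\ \cdots\ I\ B_{10}\ C_{\beta'}\ B_{11},
\end{equation}
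where $d(\beta)=d(\beta')=d$ and each $B_i$ is a sound block of level $k$ with label $(\sigma,i)$. At every level, a block is called \emph{sound} if $\beta=\beta'$, and $\beta$ is then its \emph{label}. The $B_i$ are the \emph{constituents} of the block. We refer to the displayed joints, and to the bracket $\rangle_{\beta'}$, as the block's \emph{own} joints and closing bracket.

By induction, a block of level $k$ has $11^kN-U$ steps and its brackets are well nested. If it is sound with label $\beta$, it moves the head by $(3^kd(\beta),0)$. When two sound blocks of the same level are separated by a single joint, their \emph{triple} is $(\beta,\tau,\beta')$, where $\beta,\beta'$ are their labels and $\tau$ is the type of the joint. The triple of two consecutive constituents of a block is legal.

Let $Y_k$ be as in Theorem~\ref{thm:A}, and put
\[
x_0=2^{-K},\qquad x_{k+1}=2^LY_k^{-9},\qquad c_k=-\log(1-x_k),\qquad\gamma=\sum_{k\geq0}\frac{c_k}{11^k},\qquad\lambda=2^Ne^{-\gamma}.
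\]
With this notation, $Y_0=2^N(1-x_0)$ and $Y_{k+1}=Y_k^{11}(1-x_{k+1})$.

\begin{lem}\label{lem:numbers}
The sequence $Y_k^{1/11^k}$ decreases to $\lambda$, and $\lambda\geq2^{N-1}$. For all $k\geq0$ one has
\[
\sum_{j\geq k}c_j\leq2x_k\qquad\text{and}\qquad16\,x_{k+1}\leq2^{-3N\cdot11^k}.
\]
\end{lem}

\begin{proof}
Since $Y_0\geq2^{N-1}$, we have $x_1=2^UY_0^{-9}x_0\leq x_0/4$. By induction, $Y_{k+1}\geq2Y_k$ and $x_{k+1}\leq x_k/4$ for all $k$. As $c_j\leq\frac32x_j$, the first inequality follows. Next,
\[
11^{-k}\log Y_k=N\log2-\sum_{j\leq k}11^{-j}c_j,
\]
which decreases to $\log\lambda$. Since $\gamma\leq2x_0<\log2$, we get $\lambda\geq2^{N-1}$. Finally, $Y_k\geq2^{(N-1)11^k}$ gives $16x_{k+1}\leq2^{N-9(N-1)11^k}\leq2^{-3N\cdot11^k}$.
\end{proof}

\begin{lem}\label{lem:bracket}
Suppose that $\langle_\beta\ w\ \rangle_{\beta'}$ occurs in a program, where $w$ is a possibly empty succession of blocks and neutral joints. Let $G$ be the factor by which the degree grows along this occurrence of $w$. Then the cost of the bracket $\rangle_{\beta'}$ is $-\log(1-\kappa\,2^{-K}/G)$, where $\kappa=1$ if $\beta=\beta'$ and $\kappa\geq8$ otherwise.
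\end{lem}

\begin{proof}
Put $i=4\rho(\beta)$ and $j=4\rho(\beta')$, and let $D$ be the degree just before $\langle_\beta$. This bracket deposits $2^{i-1}D$ at $0$ and $2^{K-i}D$ at $\infty$. The brackets of $w$ are well nested, so $\rangle_{\beta'}$ removes exactly these two entries. The degree just before $\rangle_{\beta'}$ is $2^KGD$. By \eqref{eq:rec}, the degree just after it is
\[
4^KGD-2^{K-j}\,2^{i-1}D-2^{j-1}\,2^{K-i}D=4^KGD\,\bigl(1-\kappa\,2^{-K}/G\bigr),
\]
where $\kappa=(2^{i-j}+2^{j-i})/2$. If $\beta\neq\beta'$, then $|i-j|\geq4$.
\end{proof}

\begin{prop}\label{prop:block}
Consider an occurrence of a block of level $k$ in a program.
\begin{enumerate}
\item[$1.$] If the block is not sound, its own closing bracket costs at least $8x_k$.
\item[$2.$] If the block is sound, its own closing bracket costs at least $c_k$, and the degree grows along the block by a factor of at most $2^{-U}Y_k$. Both bounds are equalities if no test in the block is a hit.
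\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$, apply Lemma~\ref{lem:bracket} with $G=1$, and note that $4^K(1-x_0)=2^{-U}Y_0$. Assume the result at level $k$ and consider the block \eqref{eq:block}. Between $\langle_\beta$ and $\rangle_{\beta'}$ there are nine sound blocks of level $k$ and eight neutral joints. Hence
\[
G\leq(2^{-U}Y_k)^9\,2^{8U}=2^{-U}Y_k^9,\qquad\text{that is,}\qquad2^{-K}/G\geq x_{k+1}.
\]
Lemma~\ref{lem:bracket} gives the two bounds on the cost. If the block is sound, the degree grows along it by a factor of at most $(2^{-U}Y_k)^{11}\,2^{10U}(1-x_{k+1})=2^{-U}Y_{k+1}$. If in addition no test is a hit, each of these inequalities is an equality.
\end{proof}

\section{The case of a self-similar word}

The goal of this section is the inequality $\lambda(T)\geq\lambda$. We obtain it by constructing sound blocks of every level in which no test is a hit.

For $s,t\in J$ and $\alpha\in\cA$, we define a sound block $W_k(s,\alpha,t)$ of level $k$ with label $\alpha$. For $k=0$ there is only one such block. We let $W_{k+1}(s,\alpha,t)$ be the block \eqref{eq:block} with $\sigma=(s,d(\alpha),t)$, $\beta=\beta'=\alpha$, and
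\[
B_i=W_k\bigl(t_{i-1},(\sigma,i),t_i\bigr),\qquad\text{where }t_0=s,\quad t_{11}=t,\quad t_i=i\text{ for }1\leq i\leq10.
\]

Fix $m\geq1$ and $\alpha\in\cA$, and run the program $W=W_m(1,\alpha,1)$. For $0\leq k\leq m$, it is a succession of blocks $W_k(\cdot,\cdot,\cdot)$ separated by single joints. These joints, together with the two ends of $W$, are the \emph{nodes of level $k$}. A node has a site, and it has a \emph{color} in $J$: the ends of $W$ have color $1$, and the $i$-th own joint of a block has color $i$. By construction, each block $W_k(s,\cdot,t)$ of $W$ runs from a node of color $s$ to a node of color $t$. The site of a node of level $k$ lies in $3^k\Lambda$.

\begin{lem}\label{lem:legal}
Any two consecutive blocks of the same level in $W$ have a legal triple.
\end{lem}

\begin{proof}
This is clear if they are constituents of the same block. Otherwise their labels are $(\sigma,11)$ and $(\sigma',1)$, where the last component of $\sigma$ and the first component of $\sigma'$ both equal the color of the joint between them.
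\end{proof}

\begin{lem}\label{lem:injective}
Two nodes with the same site and the same color are equal.
\end{lem}

\begin{proof}
For a shape $(s,d,t)$, write $g=g_{st}$ and $g'=g'_{st}$. The partial sums $y_1,\dots,y_{10}$ of \eqref{eq:path} are
\begin{align*}
y_1&=e_s, & y_2&=e_s+g, & y_3&=e_s+g+g',\\
y_4&=g+g', & y_5&=g+g'+d, & y_6&=g+g'+2d,\\
y_7&=3d+g+g', & y_8&=3d+g+g'+e_t, & y_9&=3d+g'+e_t,
\end{align*}
and $y_{10}=3d+e_t$. None of them lies in $3\Lambda$. We claim that, for fixed $i$, the class of $y_i$ modulo $3\Lambda$ determines the pair $(s,y_i)$ if $i\leq6$, and the pair $(t,y_i-3d)$ if $i\geq7$. This is immediate except for $i=5,6$. In these two cases, the vectors $g+g'$ attached to different pairs $(s,t)$ differ in four coordinates modulo $3$, while two elements of $\Delta$ affect at most two coordinates. So the class determines $(s,t)$. It then determines $d$ modulo $3\Lambda$, and hence $d$. This proves the claim.

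We prove the lemma for nodes of level $k$ by descending induction on $k$. The two nodes of level $m$ have different sites. Let $k<m$. A node of level $k$ that is not of level $k+1$ is the $i$-th own joint of a block of level $k+1$, which we call its parent. It has color $i$ and site $u+3^ky_i$, where $u\in3^{k+1}\Lambda$ is the site of the initial node of the parent. This site is not in $3^{k+1}\Lambda$, so it is not the site of any node of level $k+1$.

Suppose two such nodes have the same color $i$ and the same site. Their vectors $y_i$ then agree modulo $3\Lambda$. If $i\leq6$, the claim shows that the initial nodes of the two parents have the same color $s$ and the same site $u$. If $i\geq7$, it shows that their final nodes have the same color $t$ and the same site $u+3^{k+1}d$. By the induction hypothesis the parents coincide, and so do the two nodes.
\end{proof}

\begin{prop}\label{prop:lower}
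No test in $W$ is a hit. Consequently $\lambda(T)\geq\lambda$.
\end{prop}

\begin{proof}
Suppose that a test removes an entry. That entry was written by the own closing joint of a block $B=W_{k+1}(s,\beta,t)$, and the test belongs to the own opening joint of a block $B'=W_{k'+1}(s',\beta',t')$. These two joints have the same site. If $u\in3^{k+1}\Lambda$ is the site of the final node of $B$, and $u'\in3^{k'+1}\Lambda$ is that of the initial node of $B'$, this says that
\[
u+3^ke_t=u'+3^{k'}e_{s'}.
\]
Comparing the largest powers of $3$ dividing the two sides gives $k=k'$. Reducing modulo $3^{k+1}\Lambda$ gives $t=s'$, and then $u=u'$. By Lemma~\ref{lem:injective}, the final node of $B$ is the initial node of $B'$. Thus $B$ and $B'$ are consecutive, separated by a joint of some type $\tau$.

Between the write and the test, the height changes by $\tau$. The test must therefore be $\test(\beta,(0,-\tau))$. This instruction occurs in $O_{\beta'}$ only if $(\beta,\tau,\beta')$ is illegal, which contradicts Lemma~\ref{lem:legal}.

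Proposition~\ref{prop:block} now gives $\deg W=2^{-U}Y_m$. By Lemma~\ref{lem:legal} at level $0$, the program $W$ consists of an opening bracket, $11^m-1$ letters, a closing bracket, and a move. Hence $2^{-U}Y_m\leq4^KD_T(11^m)$. Taking $11^m$-th roots and letting $m\to\infty$ yields $\lambda\leq\lambda(T)$.
\end{proof}

\section{The case of an arbitrary word}

A word may avoid the costs $c_k$ by failing to form sound blocks. We now show that it gains nothing in this way.

\begin{prop}\label{prop:upper}
For all $n\geq0$, every product of $n+1$ elements of $T$ has degree at most $2\lambda^{n+1}$.
\end{prop}

Fix a concatenation $w$ of $n+1$ letters. Regrouping its instructions, we can write
\[
w=\ \rangle_\alpha\ \mv(d(\alpha),0)\ \ X_0\ Z_1\ X_1\ Z_2\ \cdots\ Z_n\ X_n\ \ \langle_{\alpha'},
\]
where the $X_i$ are joints and the $Z_i$ are blocks of level $0$. If $Z_i$ and $Z_{i+1}$ are both sound, then their triple is legal, by the definition of a letter. In this section, a block means a factor $Z_iX_i\cdots Z_j$ of $w$ that is a block.

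\subsection{Counting blocks}

\begin{lem}\label{lem:disjoint}
Distinct blocks of the same level are disjoint. Each $X_i$ is an own joint of at most one block.
\end{lem}

\begin{proof}
The first statement is clear at level $0$. If two blocks of level $k+1$ overlap, then a constituent of one overlaps a constituent of the other, and these coincide by induction. The index of this constituent determines its position in both blocks, so the blocks coincide.

Suppose that $X_i$ is an own joint of a block $B$ of level $k$ and of a block $B'$ of level $j<k$. Then $Z_i$ is the last factor of a block of level $j$ contained in $B$. That block overlaps $B'$ but differs from it, since $B'$ contains $Z_{i+1}$. This contradicts the first statement.
\end{proof}

A \emph{chain of level $k$} is a maximal nonempty sequence of sound blocks of level $k$ in which consecutive blocks are separated by a single joint and have a legal triple. Each sound block lies in exactly one chain. A \emph{fault of level $k+1$} is a pair of sound blocks of level $k+1$, separated by a single joint, whose triple is illegal and whose $22$ constituents lie in one chain of level $k$. There are no faults of level $0$.

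At level $k$, let $S_k$ be the number of sound blocks and $R_k$ the number of chains. Let $E_k$ be the number of unsound blocks plus the number of faults, and put $M_k=1+E_0+\cdots+E_k$.

\begin{lem}\label{lem:count}
For all $k\geq0$, one has $R_k\leq M_k$ and $S_k\geq11^{-k}n-3M_k$.
\end{lem}

\begin{proof}
At level $0$ we have $S_0=n-E_0$ and $R_0\leq1+E_0$. Now consider a chain of level $k$. Along it, the indices increase by $1$ modulo $11$. After discarding at most ten blocks at each end, the chain splits into groups of eleven blocks with labels $(\sigma,1),\dots,(\sigma,11)$. If $\sigma=(s,d,t)$, legality forces the ten joints inside such a group to have types $h(d),0,\dots,0,-h(d)$. They are therefore $O_\beta,I,\dots,I,C_{\beta'}$ with $d(\beta)=d(\beta')=d$, and the group is a block of level $k+1$. Conversely, every block of level $k+1$ is one of these groups.

The sequence of groups coming from one chain breaks into different chains of level $k+1$ only at unsound blocks and at faults. Summing over the chains of level $k$, we obtain
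\[
R_{k+1}\leq R_k+E_{k+1},\qquad S_{k+1}\geq\frac{S_k-20R_k}{11}-E_{k+1}.
\]
By induction, $R_{k+1}\leq M_{k+1}$ and
\[
S_{k+1}\geq\frac{n}{11^{k+1}}-\frac{23}{11}M_k-E_{k+1}\geq\frac{n}{11^{k+1}}-3M_{k+1}.\qedhere
\]
\end{proof}

\subsection{Counting costs}

\begin{lem}\label{lem:cost}
One has $\cost(w)\geq\sum_{k\geq0}(c_kS_k+8x_kE_k)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:disjoint}, distinct blocks have distinct own closing brackets. By Proposition~\ref{prop:block}, these brackets contribute at least $c_k$ for each sound block of level $k$, and at least $8x_k$ for each unsound one. It remains to find a further $8x_{k+1}$ for each fault of level $k+1$. We take it from the costs of tests, which we have not used so far.

Consider such a fault $(B,B')$, with triple $(\beta,\tau,\beta')$ and separating joint $X$. Let $(s,d,t)$ and $(s',d',t')$ be the shapes of $B$ and $B'$. The last constituent $B_{11}$ of $B$ and the first constituent $B'_1$ of $B'$ are consecutive in a chain, so $s'=t$. The word $w$ contains the factor
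\[
C_\beta\ B_{11}\ X\ B'_1\ O_{\beta'},
\]
which has $2\cdot11^kN+U\leq3N\cdot11^k$ steps. Between the write of $C_\beta$ and the tests of $O_{\beta'}$, the head moves by
\[
(-3^ke_t,0)+(0,\tau)+(3^ke_{s'},0)=(0,\tau).
\]
Since $(\beta,\tau,\beta')$ is illegal, $O_{\beta'}$ contains $\test(\beta,(0,-\tau))$, and this test reads the stack on which $C_\beta$ wrote. Call these two steps the write and the test of the fault.

If the entry deposited by the write of the fault is removed before the test of the fault, assign to the fault the test that removes it. Otherwise the test of the fault is itself a hit, removing this entry or a more recent one, and we assign it to the fault. In both cases the deposit and the removal take place within the factor above. By \eqref{eq:hit} and Lemma~\ref{lem:numbers}, the assigned test costs at least $2^{-3N\cdot11^k}\geq16x_{k+1}$.

By Lemma~\ref{lem:disjoint}, a fault is determined by its write, and also by its test, even among faults of all levels. A given test is therefore assigned to at most two faults, once in each way. Giving half of its cost to each of them proves the lemma.
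\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Combining Lemmas~\ref{lem:cost}, \ref{lem:count}, and~\ref{lem:numbers}, we get
\begin{align*}
\cost(w)&\geq n\gamma-3\sum_{k\geq0}c_kM_k+8\sum_{j\geq0}x_jE_j\\
&=n\gamma-3\sum_{k\geq0}c_k+\sum_{j\geq0}E_j\Bigl(8x_j-3\sum_{k\geq j}c_k\Bigr)\ \geq\ n\gamma-6x_0.
\end{align*}
Since $\gamma\leq2x_0$, it follows that $\deg w=2^{N(n+1)}e^{-\cost(w)}\leq e^{8x_0}\lambda^{n+1}\leq2\lambda^{n+1}$.
\end{proof}

\section{Proof of Theorem B}

We reduce from a tiling problem. Let $\Theta$ be a finite nonempty set of Wang tiles, that is, of unit squares with colored sides, and let $V\subset\Z^2$ be the set of the four unit vectors. A \emph{snake} is a finite or infinite sequence of pairs $(u_i,\theta_i)\in\Z^2\times\Theta$ such that the $u_i$ are distinct, $u_{i+1}-u_i\in V$, and the tiles $\theta_i$ and $\theta_{i+1}$, placed at $u_i$ and $u_{i+1}$, have the same color on their common side. By K\"onig's lemma, there is an infinite snake if and only if there are snakes of every finite length.

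\begin{thm}[Adleman--Kari--Kari--Reishus \cite{AKKR}; see also {\cite[\S3]{AB}}]\label{thm:snake}
There is no algorithm that decides whether a given finite set of Wang tiles admits an infinite snake.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Use the programs of \S\ref{ss:programs} over $\Q$, with $\cA=\Theta$ and $\Gamma=\Z^2$. For $(\theta,v)\in\Theta\times V$, let $w_{\theta,v}$ be the following program:
\begin{enumerate}
\item[1.] $\idle$, followed by $\test(\theta,0)$;
\item[2.] $\wri(\theta',0)$ for each $\theta'\in\Theta$;
\item[3.] for each $\theta'\in\Theta$, the step $\idle$ if $\theta'$ placed at $v$ matches $\theta$ placed at $0$, and the step $\wri(\theta',v)$ otherwise;
\item[4.] $\mv(v)$, followed by $\idle$.
\end{enumerate}
Let $T_\Theta$ be the set of the resulting maps. It can be computed from $\Theta$. No step of a single program $w_{\theta,v}$ is a hit, so every element of $T_\Theta$ has degree $d=2^{2|\Theta|+3}$.

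Consider the program $w_{\theta_1,v_1}\cdots w_{\theta_n,v_n}$, and put $u_j=v_1+\cdots+v_{j-1}$. The test in its $j$-th factor reads the stack $(\theta_j,u_j)$. An entry has previously been deposited on that stack if and only if, for some $i<j$, either $u_j=u_i$, or $u_j=u_{i+1}$ and $\theta_j$ placed at $u_{i+1}$ does not match $\theta_i$ placed at $u_i$. Hence the program has no hit if and only if $(u_j,\theta_j)_{1\leq j\leq n}$ is a snake. By \eqref{eq:rec}, this holds if and only if its degree is $d^n$.

If there is an infinite snake, it follows that $\lambda(T_\Theta)=d$. Otherwise there is no snake of some length $n$. Then every product of $n$ elements of $T_\Theta$ has degree less than $d^n$, and so does its inverse. In a word of length $n$ that uses both exponents, some $\idle$ cancels against its inverse, so the degree is at most $d^n/4$. Shorter words have degree at most $d^{n-1}$. Thus $\lambda(T_\Theta)\leq D_{T_\Theta}(n)^{1/n}<d$, and we conclude by Theorem~\ref{thm:snake}.
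\end{proof}

\section{Proof of Theorem A}

We return to the set $T$ of \S2. What remains is the transcendence of $\lambda$. This is a special case of \cite{BB}; we include a short proof by Mahler's method to keep the article self-contained.

Let $P(y)=y^{11}-2^Ly^2$, and write $P^j$ for its $j$-th iterate. The B\"ottcher function of $P$ at infinity is
\[
\Phi(y)=y\prod_{j\geq0}\bigl(1-2^LP^j(y)^{-9}\bigr)^{1/11^{j+1}},
\]
where we take principal branches. The product converges for large $|y|$ and defines a Laurent series $\Phi\in y+\Q[[1/y]]$ with $\Phi\circ P=\Phi^{11}$. For large real $y$ one has $\Phi(y)=\lim_jP^j(y)^{1/11^j}$. Hence $\Phi(Y_k)=\lambda^{11^k}$ for all large $k$.

\begin{lem}\label{lem:function}
The series $\Phi$ is transcendental over $\C(y)$.
\end{lem}

\begin{proof}
Otherwise $\C(y,\Phi)$ is the function field of a compact Riemann surface $S$. The substitution $y\mapsto P(y)$ maps this field into itself, and so defines a nonconstant holomorphic map $F\colon S\to S$ with $y\circ F=P(y)$ and $\Phi\circ F=\Phi^{11}$. The zeros of $y$ form a finite nonempty set that $F$ maps into itself. One of them is therefore fixed by $F^r$ for some $r\geq1$. Since $P^r$ vanishes to order $2^r$ at $0$, the first relation shows that $F^r$ has local degree $2^r$ at this point. The second relation shows that this is also the local degree of $z\mapsto z^{11^r}$ at a point of $\PP^1$, which is $1$ or $11^r$. This is a contradiction.
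\end{proof}

\begin{prop}\label{prop:trans}
The number $\lambda$ is transcendental.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is algebraic of degree $e$. Choose an integer $q\geq1$ such that $q\lambda$ is an algebraic integer, and a number $M\geq2^N$ that bounds the moduli of the conjugates of $\lambda$. Note that $\lambda^{11^k}\leq Y_k\leq M^{11^k}$.

Let $m\geq1$. There is a nonzero $Q\in\Z[y,z]$, of degree at most $m$ in each variable, such that $Q(y,\Phi(y))=O(|y|^{-m^2})$ at infinity. Indeed, this imposes $m^2+2m$ rational linear conditions on $(m+1)^2$ coefficients. By Lemma~\ref{lem:function}, $Q(y,\Phi(y))$ is not identically zero. So for all large $k$ the number $\xi_k=Q(Y_k,\lambda^{11^k})$ satisfies
\[
0<|\xi_k|\leq C\lambda^{-m^211^k},
\]
where $C$ does not depend on $k$. Enlarging $C$, we may assume that every conjugate of $\xi_k$ has modulus at most $CM^{2m11^k}$. The number $q^{m11^k}\xi_k$ is a nonzero algebraic integer of $\Q(\lambda)$, and taking its norm gives
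\[
1\leq C^e\,(qM^2)^{em11^k}\,\lambda^{-m^211^k}.
\]
Letting $k\to\infty$, we obtain $\lambda^m\leq(qM^2)^e$. Since $\lambda>1$, this fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:inverses} give $D_T(n)\leq4\lambda^n$, and Proposition~\ref{prop:lower} gives $\lambda(T)\geq\lambda$. Hence $\lambda(T)=\lambda$, and $D_T(n)\geq\lambda^n$ by submultiplicativity. The formula for $\lambda$ is contained in Lemma~\ref{lem:numbers}, and $\lambda$ is transcendental by Proposition~\ref{prop:trans}.
\end{proof}

\section{Examples}

The generators of Theorem~\ref{thm:A} have enormous degree, and we have not tried to reduce it. The first two examples below show the recursion of \S1 at work on small maps. The third concerns the precision of the estimate in Theorem~\ref{thm:A}.

\begin{ex}
Over $\Q$, fix $r\geq2$ and let $f=m_3\circ\phi_{p,q}$ with $q=2$ and $p=2\cdot3^r$. An entry deposited at $q$ reaches $p$ after $r$ iterations. By Proposition~\ref{prop:degree}, the degrees $D_j=\deg f^j$ satisfy $D_j=2^j$ for $j\leq r$ and $D_j=2D_{j-1}-D_{j-r-1}$ for $j>r$. For $r=2$ they are $1,2,4,7,12,20,\dots$, and $\lambda(f)$ is the golden ratio.
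\end{ex}

\begin{ex}
Let $w_0=\idle$ and $w_{k+1}=\push_0\ w_k\ w_k\ \pop_0$. By \eqref{eq:rec}, one has $\deg w_{k+1}=4(\deg w_k)^2-1$, which gives $2,15,899,\dots$. So nesting alone produces a polynomial iteration among degrees. It has no effect on the joint dynamical degree of $\{\idle,\push_0,\pop_0\}$, which equals $2$ because the powers of $\idle$ have no hits. The labels and tests of \S2 serve to rule out such shortcuts.
\end{ex}

\begin{ex}
Let $T$ consist of the involutions $(z_1,z_2)\mapsto(z_1,z_1^2-z_2)$ and $(z_1,z_2)\mapsto(z_2^3-z_1,z_2)$. In an alternating product, each factor squares or cubes a coordinate of maximal degree, so degrees multiply. Thus $D_T(2n)=6^n$, $D_T(2n+1)=3\cdot6^n$, and $\lambda(T)=\sqrt6$. The ratio $D_T(n)/\lambda(T)^n$ is bounded but does not converge. So for general $T$ one cannot expect an equivalence $D_T(n)\sim c\lambda(T)^n$, a possibility also raised in \cite[\S1.1]{LPU}.
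\end{ex}

\end{document}
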